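\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{prp}{Proposition}
\newenvironment{proof}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{On the Lie noncommutative integrability by quadratures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the Liouvillian first integrals of vector fields in a simply transitive Lie algebra of rational vector fields in $\mathbb R^n$. For almost every element of the algebra their number is given by an exact formula involving the Galois group of one linear system. Hence either all the elements are integrable by quadratures or almost none is. Every non-solvable Lie algebra has a realisation in which no nonzero element is integrable by quadratures, which is a converse of Lie's theorem. The examples are related to $\mathfrak{sl}(2,\mathbb R)$ and $\mathfrak{su}(2)$.
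\end{abstract}

\section{Introduction}

A system of ordinary differential equations
\begin{equation}\label{ode}
\frac{dx_1}{\xi_1}=\frac{dx_2}{\xi_2}=\cdots=\frac{dx_n}{\xi_n}
\end{equation}
has $n-1$ independent first integrals near every point where the vector field $X=\sum\xi_i\partial_i$ is regular and nonzero. Lie's problem is to decide by which operations these integrals can be found when $X$ belongs to a known group of infinitesimal transformations \cite{lie}.

In \cite{ts1,ts2} Tsiganov constructs systems (\ref{ode}) in $\mathbb R^3$ from realisations of three-dimensional Lie algebras. Some of these algebras are solvable, whereas $\mathfrak{sl}(2,\mathbb R)$ yields a family containing the Darboux--Halphen system. The conclusion drawn for this family is local complete integrability and the existence of a Jacobi multiplier. Our aim is to find how many first integrals of such systems can be obtained by quadratures, for an arbitrary Lie algebra and in an arbitrary dimension.

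\subsection{Integration by quadratures}
Let $V$ be an irreducible complex algebraic variety, for instance $\mathbb C^n$, and let $K=\mathbb C(V)$. We work on a connected open subset $U$ of its smooth part, which we shrink when necessary. A meromorphic function on $U$ is \emph{Liouvillian} if it lies in a tower of fields
\begin{equation}\label{tower}
K=K_0\subset K_1\subset\cdots\subset K_\nu\,,\qquad K_j=K_{j-1}(t_j)\,,
\end{equation}
where either $t_j$ is algebraic over $K_{j-1}$, or one of the forms $dt_j$ and $dt_j/t_j$ has coefficients in $K_{j-1}$.

For a nonzero rational vector field $X$ on $V$ we denote by $\ell_V(X)$ the largest number of functionally independent Liouvillian first integrals. We call $X$ \emph{integrable by quadratures} on $V$ if $\ell_V(X)=\dim V-1$. For $V=\mathbb C^n$ we write $\ell(X)$. Real vector fields are complexified.

According to Lie, $X$ is integrable by quadratures if it spans an ideal of a simply transitive solvable algebra. The condition on $X$ was weakened by Kozlov \cite{koz} and in \cite{grab}. Cari\~nena, Falceto and Grabowski removed it: every element of a finite-dimensional transitive solvable algebra is integrable by quadratures \cite{grab2}. All these conditions are sufficient ones.

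In the opposite direction, Singer described the form to which a Liouvillian first integral of a planar system can be reduced \cite{sin}. Extensions to higher dimensions may be found in \cite{cas,zhang} and in the recent papers \cite{aziz,kss}. These theorems apply to general systems and do not compute $\ell(X)$ for a given one.

\subsection{Simply transitive groups}
Let $X_1,\ldots,X_n$ be rational vector fields on $\mathbb C^n$ which span a Lie algebra $\mathfrak g$, and suppose that Lie's determinant $\Delta=\det\|X_i(x_j)\|$ is not identically zero. We call this a \emph{simply transitive realisation} of $\mathfrak g$. A point is \emph{regular} if the fields have no pole there and $\Delta\neq0$.

By Ado's theorem $\mathfrak g$ is isomorphic to an algebra of $N\times N$ matrices. Let $e_i$ be the matrix corresponding to $X_i$ and define a matrix one-form by $\omega(X_i)=e_i$. The linear system
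\begin{equation}\label{lin}
dY=Y\omega\,,\qquad\mbox{that is}\qquad X_i(Y)=Ye_i\,,
\end{equation}
is compatible. Let $Y$ be a fundamental matrix, $\Gamma$ the differential Galois group, $\Gamma^\circ$ its identity component, and $P$ the last term of the derived series of $\Gamma^\circ$. The group $P$ is connected and perfect. Its Lie algebra $\mathfrak p$ is zero if $\Gamma^\circ$ is solvable, and has dimension at least three otherwise. We put
\begin{equation}\label{r-def}
\mathfrak p(x)=Y(x)^{-1}\mathfrak p\,Y(x)\,,\qquad
r(X)=\max_x\,\dim\bigl(\mathfrak p(x)+\mathbb C\,\omega(X)\bigr)\,.
\end{equation}
These objects do not depend on the choice of $Y$, and the maximum is attained on a dense open set. We prove the following statements.
\begin{itemize}
\item Every nonzero $X\in\mathfrak g$ has at least $n-r(X)$ independent Liouvillian first integrals (Proposition \ref{p-low}).
\item The equality
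\begin{equation}\label{main}
\ell(X)=n-r(X)
\end{equation}
holds for every $X$ without rational first integrals (Proposition \ref{p-exact}), and for almost all $X\in\mathfrak g$ with no further assumption (Proposition \ref{p-gen}). For every nonzero $X$ the corresponding equality holds on the Zariski closures of its trajectories (Proposition \ref{p-traj}).
\item Every non-solvable real Lie algebra has a simply transitive realisation in which no nonzero element is integrable by quadratures. If the algebra is perfect, there is one in which $\ell(X)=0$ for all $X\neq0$ (Proposition \ref{p-conv}).
\end{itemize}

The system (\ref{lin}) is the Darboux--Cartan connection of Bl\'azquez-Sanz and Casale \cite{bc}. They use its Galois group to decide whether a realisation is isogenous to an algebraic group. They also show that every algebraic subgroup of $PSL(2,\mathbb C)$ occurs for realisations of $\mathfrak{sl}(2)$, and they prove Deligne's theorem that every Lie algebra has an algebraic realisation. In \cite{abc} a large Galois group is shown to force minimality of a finite-dimensional pseudogroup. These are the closest works known to us. They concern the group as a whole, whereas (\ref{main}) concerns the first integrals of its individual vector fields.

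\subsection{On the Picard--Vessiot theory}
We use the following standard facts about a compatible rational system $dY=Y\omega$ on a variety $V$, see \cite{kol,ps}. By $\mathfrak s^\infty$ we denote the last term of the derived series of a Lie algebra $\mathfrak s$.
\begin{enumerate}
\item[(G1)] The algebraic group $\Gamma$ consists of the constant matrices $\gamma$ such that $Y\to\gamma Y$ preserves all polynomial relations over $K$ between the entries of $Y$. It contains the monodromy matrices. If $\omega$ takes values in the Lie algebra of an algebraic group $G$ and $Y=1$ at some point, then $\Gamma\subset G$.
\item[(G2)] The elements of $K(Y)$ fixed by $P$ are Liouvillian, because $\Gamma^\circ/P$ is solvable. The Galois group over a Liouvillian extension of $K$ is a subgroup of $\Gamma$ which contains $P$, and so has the same group $P$. Indeed, each step of (\ref{tower}) replaces the Galois group by a subgroup of finite index or by a normal subgroup with abelian quotient.
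\item[(G3)] A pull-back by a dominant rational map does not change $\Gamma^\circ$. Indeed, it amounts to adjoining new independent variables to $K$ and then making a finite extension.
\item[(G4)] If $\omega$ takes values in a matrix Lie algebra $\mathfrak s$ and $Y=1$ at some point, then $\mathfrak p\subset\mathfrak s^\infty$. This follows from (G1) and Chevalley's theorem that $\mathfrak s$ and its algebraic hull have the same derived algebra \cite[\S7.9]{bor}.
\end{enumerate}

\section{First integrals and solvable Lie algebras}
We shall need to restrict $\omega$ to subvarieties, so we begin with a slightly more general setting. Let us say that a rational matrix one-form $\omega$ on $V$ is \emph{adapted} to a nonzero rational vector field $X$ if it is injective on generic tangent spaces and
\[
d\omega+\omega\wedge\omega=0\,,\qquad \omega(X)=C=\mbox{const}\,.
\]
We define $Y$, $\Gamma$, $P$ and $r(X)$ by (\ref{lin}) and (\ref{r-def}). The form of a simply transitive realisation is adapted to each of its nonzero elements.

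\begin{prp}\label{p-low}
If $\omega$ is adapted to $X$, then $\ell_V(X)\geq\dim V-r(X)$.
\end{prp}
\begin{proof}
By Chevalley's theorem \cite[\S5.1]{bor} there are a rational representation $\rho$ of $GL(N,\mathbb C)$ and a row vector $v$ such that $P$ is the stabiliser of the line $\mathbb Cv$. Since $P$ is perfect, it is the stabiliser of $v$ itself. We denote the differential of $\rho$ by the same letter.

The entries of the row $w=v\rho(Y)$ are fixed by $P$, so they are Liouvillian by (G2). We have
\[
dw=w\rho(\omega)\,,\qquad X(w)=w\rho(C)\,,
\]
and $w(x)\rho(B)=0$ if and only if $B\in\mathfrak p(x)$.

Thus $X$ acts linearly on the span of the entries of $w$. If this action is zero, put $\tau=0$. If it has an eigenvector $u$ with eigenvalue $\lambda\neq0$, put $\tau=\lambda^{-1}\ln u$. Otherwise it is nilpotent, so there is a $u$ with $X(u)\neq0$ and $X^2(u)=0$, and we put $\tau=u/X(u)$. In the last two cases $X(\tau)=1$. In all three cases the entries of
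\begin{equation}\label{ints}
f=w\,e^{-\tau\rho(C)}
\end{equation}
are Liouvillian first integrals. For a tangent vector $\xi$ we have
\[
df(\xi)=w\,\rho\bigl(\omega(\xi)-d\tau(\xi)\,C\bigr)\,e^{-\tau\rho(C)}\,.
\]
So $df(\xi)=0$ implies $\omega(\xi)\in\mathfrak p(x)+\mathbb CC$. Since $\omega$ is injective, the rank of $df$ is at least $\dim V-r(X)$.
\end{proof}

For a simply transitive realisation (G4) gives $\mathfrak p(x)\subset\mathfrak g^\infty$, since $\mathfrak g^\infty$ is an ideal. Therefore
\begin{equation}\label{univ}
\ell(X)\geq n-\dim_{\mathbb C}\bigl(\mathfrak g^\infty+\mathbb CX\bigr)\,.
\end{equation}
For a solvable algebra this reads $\ell(X)=n-1$, which is the theorem of \cite{grab2} for rational simply transitive realisations. The remaining sections show that the integrals (\ref{ints}) are, as a rule, all that quadratures can give.

\section{Vector fields without rational first integrals}

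\begin{prp}\label{p-exact}
Let $\omega$ be adapted to $X$, and suppose that $X$ has no nonconstant rational first integral on $V$. Let $f$ be a Liouvillian first integral. Then, after shrinking $U$, the space $\mathfrak p(x)$ lies in $\omega(T_xV)$ and
\begin{equation}\label{kill}
df(\xi)=0\qquad\mbox{whenever}\qquad\omega(\xi)\in\mathfrak p(x)+\mathbb CC\,.
\end{equation}
Consequently $\ell_V(X)=\dim V-r(X)$. In particular, $X$ is integrable by quadratures on $V$ if and only if $\Gamma^\circ$ is solvable.
\end{prp}
The last two assertions follow from (\ref{kill}) and Proposition \ref{p-low}. We prove (\ref{kill}) in three steps. The first is an elementary form of the prolongation to frames used in Malgrange's theory, see \cite{cas,abc}. The use of K\"ahler differentials in the second goes back to Ax and Rosenlicht \cite{ax,ros}.

\subsection{A simply transitive algebra commuting with $X$}
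Consider $K$ as an ordinary differential field with derivation $X$. Its field of constants is $\mathbb C$. Let $\hat K=K(b)$ be the Picard--Vessiot extension for the matrix equation
\[
X(b)=-Cb\,,\qquad\det b\neq0\,.
\]
Then $\hat K=\mathbb C(\hat V)$ for an irreducible variety $\hat V$ which dominates $V$. The extended derivation is a rational vector field on $\hat V$ which projects to $X$, and we denote it by the same letter. It has no nonconstant rational first integral, because a Picard--Vessiot extension has no new constants.

We pull $Y$ and $f$ back to $\hat V$ and work near a generic point lying over $U$. Multiplying $Y$ on the left and $b$ on the right by constant matrices, we may assume that $Y=b=1$ at this point. Put
\[
\Phi=\mathrm{diag}(Yb,\,b)\,,\qquad
\Omega=\Phi^{-1}d\Phi=\mathrm{diag}\bigl(b^{-1}\omega b+b^{-1}db,\ b^{-1}db\bigr)\,.
\]
The form $\Omega$ is rational. It is injective on generic tangent spaces, since $\Omega(\xi)=0$ implies $db(\xi)=0$ and $\omega(\xi)=0$, while $K$ and $b$ generate $\hat K$. Moreover,
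\[
X(\Phi)=\mathrm{diag}(0,-C)\,\Phi\,,
\]
and therefore the Lie derivative of $\Omega$ along $X$ is zero.

Among the entries of $\Omega$ choose a basis $\theta_1,\ldots,\theta_m$ of the rational one-forms on $\hat V$. The coefficients of the other entries in this basis are rational first integrals, hence constants. So
\[
\Omega=B_1\theta_1+\cdots+B_m\theta_m
\]
with linearly independent constant matrices $B_i$. The dual vector fields $W_1,\ldots,W_m$ commute with $X$, so their structure functions are constants too. From $W_i(\Phi)=\Phi B_i$ it follows that the $B_i$ span a Lie algebra $\mathfrak s$.

The matrix $\Phi$ takes values in the analytic group of $\mathfrak s$. Hence for $B\in\mathfrak s$ we can define a local vector field $Z_B$ by
\[
\Omega(Z_B)=\Phi^{-1}B\Phi\,,\qquad\mbox{that is}\qquad Z_B(\Phi)=B\Phi\,.
\]
It commutes with all the $W_i$, because $[Z_B,W_i]$ annihilates the immersion $\Phi$.

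Finally, $\hat K(\Phi)=\hat K(Y)$. By (G3) the group $P$ of the system $d\Phi=\Phi\Omega$ is $\hat P=\mathrm{diag}(P,1)$. By (G4) its Lie algebra $\hat{\mathfrak p}$ lies in $\mathfrak s$.

\subsection{The functions $Z_B(f)$ are Liouvillian}
Let $L$ be the top of a tower (\ref{tower}) over $\hat K$ which contains $f$, and let $I\subset L$ be the field of first integrals of $X$ in $L$. It is stable under the $W_i$. By the usual Wronskian argument, $\hat K$ and $I$ are linearly disjoint over the field $\mathbb C$ of first integrals in $\hat K$. So for a given $B\in\mathfrak s$ there is a derivation $\partial$ from the compositum $\hat KI$ to the meromorphic functions such that
\[
\partial=0\quad\mbox{on }\hat K\,,\qquad\partial=Z_B\quad\mbox{on }I\,.
\]
It commutes with the $W_i$, since it does so on both fields.

Let $D:L\to\Omega_{L/\hat K}$ be the K\"ahler differential. The $W_i$ act on $\Omega_{L/\hat K}$ by
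\[
W_i(u\,Dv)=W_i(u)\,Dv+u\,D\bigl(W_i(v)\bigr)\,.
\]
Each transcendental step of the tower gives an element $Dt_j$ or $Dt_j/t_j$, according to its type. These elements, in their natural order, form a basis $\varepsilon_1,\varepsilon_2,\ldots$ of $\Omega_{L/\hat K}$. We have
\[
W_i(Dt_j)=D\bigl(W_i(t_j)\bigr)\,,\qquad W_i(Dt_j/t_j)=D\bigl(W_i(t_j)/t_j\bigr)\,,
\]
so $W_i(\varepsilon_a)$ is an $L$-linear combination of $\varepsilon_1,\ldots,\varepsilon_{a-1}$.

Let $\mathcal N$ be the $L$-span of $D(\hat KI)$. It is stable under the $W_i$. Choose a basis of $\mathcal N$ in echelon form,
\[
\eta_j=\varepsilon_{a_j}+\mbox{(a combination of the preceding $\varepsilon_a$)}\,,\qquad a_1<a_2<\cdots\,.
\]
Then $W_i(\eta_j)$ lies in $\mathcal N$ and involves only the $\varepsilon_a$ with $a<a_j$. So it is an $L$-linear combination of $\eta_1,\ldots,\eta_{j-1}$.

In characteristic zero $\mathcal N\cong L\otimes_{\hat KI}\Omega_{\hat KI/\hat K}$. Therefore $\partial$ defines an $L$-linear map $\lambda$ from $\mathcal N$ to the meromorphic functions, with $\lambda(Du)=\partial u$ for $u\in\hat KI$. This map commutes with the $W_i$, so that
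\[
W_i\bigl(\lambda(\eta_j)\bigr)\in L\,\lambda(\eta_1)+\cdots+L\,\lambda(\eta_{j-1})\,,\qquad i=1,\ldots,m\,.
\]
Thus the functions $\lambda(\eta_j)$ are obtained from $L$ by successive quadratures. The function $Z_B(f)=\lambda(Df)$ is an $L$-linear combination of them, so it is Liouvillian.

\subsection{The action of the Galois group}
Let $L'\supset L$ be a Liouvillian extension containing $Z_B(f)$ for all $B$ in a basis of $\mathfrak s$. By (G2), for each $\gamma\in\hat P$ there is an automorphism of $L'(\Phi)$ which fixes $L'$ and sends $\Phi$ to $\gamma\Phi$. Let us apply it to the identity
\[
Z_B(f)=\sum_i\beta_i\bigl(\Phi^{-1}B\Phi\bigr)\,W_i(f)\,,
\]
where the $\beta_i$ are the coordinates on $\mathfrak s$ in the basis $B_i$. The functions $Z_B(f)$ and $W_i(f)$ lie in $L'$, so we obtain
\[
Z_B(f)=Z_{\gamma^{-1}B\gamma}(f)\,.
\]
Differentiation at $\gamma=1$ gives $Z_{[B,B']}(f)=0$ for $B\in\mathfrak s$ and $B'\in\hat{\mathfrak p}$. Since $\hat{\mathfrak p}$ is perfect and lies in $\mathfrak s$, we conclude that $Z_B(f)=0$ for all $B\in\hat{\mathfrak p}$.

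For $B=\mathrm{diag}(A,0)$ with $A\in\mathfrak p$ we have $Z_B(b)=0$ and $Z_B(Y)=AY$. Hence the projection $\xi$ of $Z_B$ to $T_xV$ satisfies $\omega(\xi)=Y^{-1}AY$ and $df(\xi)=0$. This holds at all points of a nonempty open subset of $U$. Together with $X(f)=0$ it proves Proposition \ref{p-exact}.\hfill$\square$

\section{Arbitrary simply transitive realisations}
Now we return to a simply transitive realisation on $\mathbb C^n$ and allow $X\in\mathfrak g$ to have rational first integrals.

\subsection{Closures of trajectories}
Let $V$ be the Zariski closure of the trajectory of $X\neq0$ through a regular point $x_0$. It is irreducible and invariant under the local flow. Its singular locus is also invariant and cannot contain the dense trajectory, so $V$ is smooth at $x_0$. A rational first integral on $V$ is constant on the trajectory, hence on $V$.

The restriction of $\omega$ to $V$ is adapted to $X$. Let $\Gamma_V$, $P_V$ and $r_V(X)$ be the objects defined by the restriction of $Y$ to $V$ near $x_0$. Integrability by quadratures on $V$ is integrability on a level set, as in the solution of the Euler top by elliptic integrals.

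\begin{prp}\label{p-traj}
For every such $V$ we have $\ell_V(X)=\dim V-r_V(X)$, and $X$ is integrable by quadratures on $V$ if and only if $\Gamma_V^\circ$ is solvable. If the points $x_0$ for which $P\subset\Gamma_V$ are dense in the usual topology of $\mathbb C^n$, then $\ell(X)=n-r(X)$.
\end{prp}
\begin{proof}
The first assertion is Proposition \ref{p-exact}. For the second, let $f_1,\ldots,f_k$ be independent Liouvillian first integrals on $U$. Finitely many relations define their tower and express the $f_i$ in it. Shrink $U$ so that all the functions involved are holomorphic and no denominator in these relations vanishes. Then the $f_i$ restrict to Liouvillian functions on any $V$ with $x_0\in U$. We may also assume that the $df_i$ are independent at every point of $U$, and that the maximum in (\ref{r-def}) is attained at every point of $U$.

Choose $x_0\in U$ with $P\subset\Gamma_V$. Then $P\subset P_V$. By Proposition \ref{p-exact}, at some point $x\in V\cap U$ all the $df_i$ vanish on the space $\omega^{-1}(\mathfrak p(x)+\mathbb CC)$, which has dimension $r(X)$. So $k\leq n-r(X)$. The opposite inequality is Proposition \ref{p-low}.
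\end{proof}

\subsection{Generic elements}
Let $\Bbbk\subset\mathbb C$ be the field generated by $\sqrt{-1}$, the coefficients of the rational fields $X_i$ and the entries of the matrices $e_i$. It is countable and dense in $\mathbb C$.

\begin{prp}\label{p-gen}
Let $X=c_1X_1+\cdots+c_nX_n$, where $c_1,\ldots,c_n$ are algebraically independent over $\Bbbk$. Then $\Gamma^\circ\subset\Gamma_V$ for every regular point $x_0\in\Bbbk^n$, and
\[
\ell(X)=n-r(X)\,.
\]
\end{prp}
\begin{proof}
Normalise $Y(x_0)=1$, so that the Taylor coefficients of $Y$ at $x_0$ lie in $\Bbbk$. Let $\varphi(t,z)$ be the trajectory of $\sum z_iX_i$ through $x_0$. Its Taylor coefficients in $t$ lie in $\Bbbk[z]$. We first put $V$ into an algebraic family which dominates $\mathbb C^n$.

The vanishing of a polynomial on $\varphi(t,c)$ is a system of linear equations over $\Bbbk(c)$ for its coefficients. So the ideal of $V$ is generated by polynomials with coefficients in $\Bbbk[c]$. Since $V$ is smooth at $x_0$, we can choose $n-\dim V$ of them, $q_j(c,x)$, with independent differentials at $x_0$. The algebraic independence of the $c_i$ gives
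\begin{equation}\label{fam}
q_j\bigl(z,\varphi(t,z)\bigr)=0\qquad\mbox{identically in $z$ and $t$}\,.
\end{equation}
Near $(c,x_0)$ the equations $q_j(z,x)=0$ define a manifold $\mathcal V_0$, which is open in an irreducible variety $\mathcal V$. After a suitable splitting $x=(x',x'')$ it is a graph $x''=\psi(z,x')$, and its slice $z=c$ is the germ of $V$. By (\ref{fam}) at $t=0$ we have $\psi(z,x'_0)=x''_0$. So the Taylor coefficients of $\psi$ in $x'-x'_0$ lie in $\Bbbk(z)$ and are regular at $c$.

By (\ref{fam}), $\mathcal V_0$ contains the points $(z,\varphi(t,z))$ for $z$ near $c$ and small $t$. Now $\varphi(t,z)=\varphi(1,tz)$, and $z\mapsto\varphi(1,z)$ is invertible near $0$ because $\Delta(x_0)\neq0$. Hence the projection $\mathcal V\to\mathbb C^n$ is dominant. By (G3), the Galois group of $Y$ on $\mathcal V$ contains $\Gamma^\circ$.

Consider a polynomial relation between $x$ and $Y(x)$ on $V$. Expansion in $x'-x'_0$ again gives linear equations over $\Bbbk(c)$ for its coefficients. So it is a linear combination of relations
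\[
p\bigl(c,x,Y(x)\bigr)=0\,,\qquad p\in\Bbbk[z,x,Y]\,.
\]
The Taylor coefficients in $x'-x'_0$ of the function $p(z,x,Y(x))$ on $\mathcal V_0$ lie in $\Bbbk(z)$ and vanish at $z=c$. So they vanish identically, and the relation holds on $\mathcal V_0$. Then $p(z,x,\gamma Y(x))=0$ on $\mathcal V_0$ for all $\gamma\in\Gamma^\circ$. Putting $z=c$, we see that $\Gamma^\circ$ preserves all the relations on $V$, that is, $\Gamma^\circ\subset\Gamma_V$. It remains to apply Proposition \ref{p-traj}.
\end{proof}

The excluded vectors $c$ lie on countably many algebraic hypersurfaces, which form a set of measure zero both in $\mathbb R^n$ and in $\mathbb C^n$. So we have an alternative. \textit{If $\Gamma^\circ$ is solvable, then every nonzero element of $\mathfrak g$ is integrable by quadratures. Otherwise almost every element has at most $n-3$ independent Liouvillian first integrals.}

\subsection{Realisations governed by an ordinary linear equation}
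In the examples we need (\ref{main}) for prescribed elements $X$.

\begin{prp}\label{p-ode}
Suppose that, locally on a dense open set, a fundamental matrix of (\ref{lin}) has the form
\[
Y=R(s)\,Y_0\,,\qquad \frac{dR}{ds}=R\,A(s)\,,
\]
where $s$ is a nonconstant rational function of $x$, the matrix $A(s)$ is rational in $s$, and $Y_0$ is Liouvillian. Then $P$ is the corresponding group of the equation for $R$ over $\mathbb C(s)$. If $X(s)\not\equiv0$, then $P_V=P$ for all $x_0$ in a dense open set, and $\ell(X)=n-r(X)$.
\end{prp}
\begin{proof}
Over a Liouvillian extension containing $Y_0$, the matrices $Y$ and $R(s)$ generate the same field and have the same Galois group. So the first assertion follows from (G2) and (G3). If $X(s)\not\equiv0$, then for $x_0$ in a dense open set $s$ is nonconstant on $V$, and $Y_0$ restricts to a Liouvillian matrix, as in the proof of Proposition \ref{p-traj}. The same argument on $V$ gives $P_V=P$, and Proposition \ref{p-traj} applies.
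\end{proof}

\section{Non-solvable real Lie algebras}
Let $\mathfrak g$ be a non-solvable real Lie algebra of dimension $n$, and let $\mathfrak k$ be a Levi subalgebra. If $\mathfrak g$ is the Lie algebra of a real linear algebraic group, we may take $\mathfrak k=\mathfrak g^\infty$ instead. In both cases $\mathfrak k$ is perfect, hence algebraic, and $\dim\mathfrak k\geq3$.

The realisations in \cite{ts1} mostly contain the Euler vector field $\sum x_i\partial_i$. In a rational realisation it can only represent an element $h$ for which $\mathrm{ad}\,h$ is diagonalisable with integer eigenvalues, since scaling acts algebraically on the algebra. Our construction covers all such $h$.

\begin{prp}\label{p-conv}
(a) The algebra $\mathfrak g$ has a simply transitive realisation by real rational vector fields in $\mathbb R^n$ such that $\mathfrak p=\mathfrak k\otimes\mathbb C$ and
\[
\ell(X)=n-r(X)\leq n-\dim\mathfrak k\qquad\mbox{for every nonzero }X\in\mathfrak g\,.
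\]
None of these fields is integrable by quadratures, either on $\mathbb C^n$ or on the closures of its trajectories through a dense open set of points.

(b) Let $h\in\mathfrak g$ be nonzero, with $\mathrm{ad}\,h$ diagonalisable with integer eigenvalues. Then there is a realisation in which $h$ is the Euler vector field and the conclusions of (a) hold for every $X\notin\mathbb Rh$.
\end{prp}
For $\mathfrak k=\mathfrak g^\infty$ we have $\mathfrak p(x)=\mathfrak p$, and (\ref{univ}) becomes an equality for all these $X$ at once. So the bound (\ref{univ}) cannot be improved for any algebraic Lie algebra and any of its elements. A perfect Lie algebra is algebraic, and for it we obtain $\ell(X)=0$.

The proof consists of deforming a realisation which is integrable by quadratures by means of a Fuchsian equation.

\subsection{The initial realisation}
We identify $\mathfrak g$ with an algebra of real matrices. Let us construct a Liouvillian matrix $Y_0$, equal to $1$ at a base point, with two properties:
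\begin{enumerate}
\item[(i)] the form $\omega_0=Y_0^{-1}dY_0$ is real, rational and $\mathfrak g$-valued, and it is an isomorphism onto $\mathfrak g$ at the base point;
\item[(ii)] the matrix $Y_0^{-1}BY_0$ is rational for every $B\in\mathfrak k$.
\end{enumerate}

A connected real linear algebraic group $G$ is unirational over $\mathbb R$ \cite[\S18.2]{bor}. Restricting a dominant map to a suitable affine subspace and translating, we get a real rational map $g$ from $\mathbb R^{\dim G}$ to $G$ with $g(0)=1$ and with invertible differential at $0$. If $\mathfrak g$ is algebraic, we take $Y_0=g$ for the group of $\mathfrak g$.

In general, let $\mathfrak k$ be a Levi subalgebra, $g$ such a map for its group, and $\mathfrak r$ the radical. The ideal $\mathfrak n=[\mathfrak g,\mathfrak r]$ consists of nilpotent matrices \cite[Ch.~I, \S5.3]{bour}. Let $\mathfrak z$ be the centraliser of $\mathfrak k$ in $\mathfrak r$, and let $\mathfrak c$ be a Cartan subalgebra of $\mathfrak z$. Weyl's theorem and the Fitting decomposition give
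\[
\mathfrak r=\mathfrak z+[\mathfrak k,\mathfrak r]\,,\qquad\mathfrak z=\mathfrak c+[\mathfrak z,\mathfrak z]\,.
\]
So $\mathfrak r=\mathfrak a\oplus\mathfrak n$ as a vector space for some subspace $\mathfrak a\subset\mathfrak c$. Put
\[
Y_0=g(u)\,e^{a}e^{\nu}\,,\qquad (u,a,\nu)\in\mathbb R^{\dim\mathfrak k}\times\mathfrak a\times\mathfrak n=\mathbb R^n\,.
\]
This matrix is Liouvillian. Since $e^a$ commutes with $\mathfrak k$, we have
\[
\omega_0=e^{-\nu}\bigl(g^{-1}dg+e^{-a}de^{a}\bigr)e^{\nu}+e^{-\nu}de^{\nu}\,,\qquad
Y_0^{-1}BY_0=e^{-\nu}g^{-1}Bg\,e^{\nu}\,.
\]
Here $e^\nu$ is polynomial. So is $e^{-a}de^a=\sum_k(-\mathrm{ad}\,a)^k\,da/(k+1)!$, because $\mathfrak c$ is nilpotent. Thus (i) and (ii) hold at the origin.

In case (a) we denote the $n$ coordinates by $y_i$. In case (b) we restrict $Y_0$ to a hyperplane with linear coordinates $y_1,\ldots,y_{n-1}$ which $\omega_0$ maps at the origin onto a complement of $h$. We then replace $Y_0$ by $Y_0(y)\,z^h$, with base point $y=0$, $z=1$. Properties (i) and (ii) persist, since $z^{\mathrm{ad}\,h}$ is rational in $z$. Now $\omega_0(z\partial_z)=h$, and $z\partial_z$ is the Euler vector field in the coordinates $x_i=zy_i$, $x_n=z$.

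\subsection{The Fuchsian equation}
We use monodromy to prescribe the Galois group, as in \cite{tt}. Let $A_1,\ldots,A_q$ be a basis of $\mathfrak k$ and
\[
\frac{dR}{ds}=R\,A(s)\,,\qquad A(s)=\epsilon\sum_{j=1}^q\frac{A_j}{s-j}\,,\qquad R(0)=1\,.
\]
Let $\Lambda$ be the additive group generated by the eigenvalues of all the $A_j$. We choose a small real $\epsilon\neq0$ such that $\epsilon\Lambda$ contains no nonzero integer. This excludes only countably many values.

The monodromy matrix around $s=j$ is $M_j=1+2\pi\mathrm i\epsilon A_j+O(\epsilon^2)$. Its eigenvalues are $e^{2\pi\mathrm i\epsilon\lambda}$, where $\lambda$ runs over the eigenvalues of $A_j$. For small $\epsilon$ the matrices $N_j=\ln M_j$ are linearly independent and have eigenvalues $2\pi\mathrm i\epsilon\lambda$.

A polynomial in the entries of $e^{tN_j}$ has the form
\[
\sum_{\mu\in\Lambda}p_\mu(t)\,e^{2\pi\mathrm i\epsilon\mu t}
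\]
with polynomial coefficients $p_\mu$, and the numbers $e^{2\pi\mathrm i\epsilon\mu}$ are distinct. If it vanishes at all integers $t$, it vanishes identically. So the Galois group contains all the $e^{tN_j}$, and its dimension is at least $q$. By (G1) it is the connected group with Lie algebra $\mathfrak k\otimes\mathbb C$.

\subsection{The deformed realisation}
Put $s=\sum y_i^2$ and $Y=R(s)Y_0$. By (ii) the form
\[
\omega=Y^{-1}dY=\omega_0+Y_0^{-1}A(s)Y_0\,ds
\]
is real, rational and $\mathfrak g$-valued. At the base point $ds=0$, so $\omega$ is an isomorphism there and defines a simply transitive realisation.

Let $X^0$ and $X$ be the vector fields representing the same element of $\mathfrak g$ for $\omega_0$ and $\omega$. Define a rational vector field $T$ by $\omega_0(T)=Y_0^{-1}A(s)Y_0$. Then $X^0=X+ds(X)\,T$, and therefore
\begin{equation}\label{twist}
X=X^0-\frac{ds(X^0)}{1+ds(T)}\,T\,,\qquad ds(X)=\frac{ds(X^0)}{1+ds(T)}\,.
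\end{equation}
The function $ds(X^0)=2\sum y_iX^0(y_i)$ has a nonzero linear part at the base point, unless all the $X^0(y_i)$ vanish there. In case (a) this happens only for $X=0$. In case (b) it happens only for multiples of $h$, and (\ref{twist}) shows that $h$ is still represented by $z\partial_z$. For all other elements $X(s)\not\equiv0$, so Propositions \ref{p-traj} and \ref{p-ode} prove Proposition \ref{p-conv}.\hfill$\square$

\section{Three-dimensional simple real Lie algebras}

\subsection{Simple algebra $\mathfrak{sl}(2,\mathbb R)$}
Let us consider the family of \cite[Proposition 3]{ts1} with rational coefficients. After a rescaling of the coordinates it takes the form
\[
E=\sum_k\bigl(-x_k^2+\delta^2G_k(s)\bigr)\partial_k\,,\qquad H=2\sum_kx_k\partial_k\,,\qquad F=\sum_k\partial_k\,,
\]
where $\delta=x_2-x_3$, $s=(x_1-x_3)/\delta$ and $G_1,G_2,G_3$ are arbitrary rational functions. Put
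\[
\beta=G_2-G_3-1\,,\qquad\kappa=G_1-G_3-s^2-s\beta\,,\qquad\mu=\beta+\kappa'\,.
\]
Then $E(\delta)=\delta(\delta\beta-2x_3)$ and $E(s)=\delta\kappa$. So $\Delta\not\equiv0$ means $\kappa\not\equiv0$, which we assume. We associate with the realisation the equation
\begin{equation}\label{schr}
u''+Q(s)\,u=0\,,\qquad Q=\frac{4G_3+\mu^2-2\beta\mu-2\kappa\mu'}{4\kappa^2}\,.
\end{equation}
The reduction of such systems to a second-order linear equation goes back to Halphen and Brioschi, see \cite{oh,gui,ts2}.

\begin{prp}\label{p-sl2}
Let $X=c_1E+c_2H+c_3F\neq0$. If $c_1\neq0$ and (\ref{schr}) has no nonzero Liouvillian solution, then $X$ has no nonconstant Liouvillian first integral. In all other cases $X$ is integrable by quadratures.
\end{prp}
\begin{proof}
The functions $v=\delta\kappa$ and $w=\delta\mu-2x_3$ satisfy
\[
\begin{array}{lll}
E(s)=v\,,\quad&E(v)=vw\,,\quad&E(w)=w^2/2-2Qv^2\,,\\
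H(s)=0\,,&H(v)=2v\,,&H(w)=2w\,,\\
F(s)=0\,,&F(v)=0\,,&F(w)=-2\,.
\end{array}
\]
Let $u_1,u_2$ be independent solutions of (\ref{schr}). These relations show that
\[
Y=\begin{pmatrix}u_1'&u_1\\u_2'&u_2\end{pmatrix}
\begin{pmatrix}v^{1/2}&0\\-\frac12wv^{-1/2}&v^{-1/2}\end{pmatrix}
\]
satisfies
\[
E(Y)=Y\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
H(Y)=Y\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
F(Y)=Y\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
So Proposition \ref{p-ode} applies, with $X(s)=c_1v$. If (\ref{schr}) has no nonzero Liouvillian solution, its Galois group is $SL(2,\mathbb C)$ \cite{kov}. Then $r(X)=3$, and $\ell(X)=0$ for $c_1\neq0$. Otherwise $\mathfrak p=0$ and $\ell(X)=2$. Finally, for $c_1=0$ there are two rational first integrals $s$ and $(2c_2x_3+c_3)/\delta$.
\end{proof}

Kovacic's algorithm \cite{kov} decides which case occurs for given $G_k$. As an example, take Halphen's second system
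\begin{equation}\label{halp}
\dot x_k=-x_k^2+b_k\prod_{j\neq k}(x_k-x_j)\,,\qquad\sigma=b_1+b_2+b_3-1\neq0\,.
\end{equation}
Here $G_1=b_1s(s-1)$, $G_2=b_2(1-s)$ and $G_3=b_3s$. So $\kappa=\sigma s(s-1)$ and
\[
4Q=\frac{1-\vartheta_2^2}{s^2}+\frac{1-\vartheta_3^2}{(s-1)^2}+\frac{\vartheta_2^2+\vartheta_3^2-\vartheta_1^2-1}{s(s-1)}\,,\qquad\vartheta_k=\frac{b_k-1}{\sigma}\,.
\]
Thus (\ref{halp}) has a Liouvillian first integral exactly when the hypergeometric equation with exponent differences $\vartheta_k$ is in Kimura's list of equations solvable by quadratures \cite{kim}.

If all $b_k\geq1$, then $\vartheta_k\geq0$ and $\vartheta_1+\vartheta_2+\vartheta_3<1$. The projective monodromy group is then generated by rotations through the angles $2\pi\vartheta_k$ about the vertices of a hyperbolic triangle, a zero angle giving a parabolic element. These generators have no common fixed point and are not all of order two. So the group is non-elementary, the Galois group is $SL(2,\mathbb C)$, and there is no Liouvillian first integral.

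For the Darboux--Halphen system, $b_k=1$, Maciejewski and Strelcyn excluded rational first integrals \cite{ms}. For $b_k\geq1$, not all equal to $1$, Llibre and Valls excluded first integrals of Darboux type \cite{lv}. Both results are contained in the preceding statement. The same condition on (\ref{schr}) appears in the strong minimality theorem for Schwarzian equations \cite{cfn}, which concerns their solutions.

\subsection{Simple algebra $\mathfrak{su}(2)$}
This algebra is listed in \cite{ts1} without an example. Let $e_k=-\mathrm i\sigma_k/2$, where the $\sigma_k$ are the Pauli matrices, and put
\[
s=(x,x)\,,\qquad Y_0=\frac{1+2\sum x_ke_k}{\sqrt{1+s}}\,,\qquad A(s)=e_1+se_3\,,\qquad\eta=(1,0,s)\,.
\]
Multiplication of quaternions gives, for the element $\sum c_ke_k$,
\[
X^0=\tfrac12\bigl(c+x\times c+(c,x)\,x\bigr)\,,\qquad T=\tfrac12\bigl(\eta+\eta\times x+(\eta,x)\,x\bigr)\,.
\]
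So the realisation (\ref{twist}) yields the systems
\begin{equation}\label{su2}
2\dot x=c+x\times c+(c,x)\,x-\frac{(1+s)(c,x)}{1+(1+s)(\eta,x)}\,\bigl(\eta+\eta\times x+(\eta,x)\,x\bigr)\,.
\end{equation}
The entries of the first column of $R$ satisfy $u''=-(s^2+1+2\mathrm i)\,u/4$. In the variable $\zeta=\sqrt{\mathrm i}\,s$ this is Weber's equation
\[
u_{\zeta\zeta}=\Bigl(\frac{\zeta^2}{4}-\frac12-m\Bigr)u\,,\qquad m=-\frac{\mathrm i}{4}\,.
\]
It has no nonzero Liouvillian solution, because $m$ is not an integer \cite{kov}. Hence $\mathfrak p=\mathfrak{sl}(2,\mathbb C)$. Since $X^0(s)=(1+s)(c,x)$, Proposition \ref{p-ode} shows that for every $c\neq0$ the system (\ref{su2}) has no nonconstant Liouvillian first integral.

\section{Conclusion}
For simply transitive algebras of rational vector fields, Lie's theorem can now be stated as a criterion:\\
\textit{All nonzero elements of a given realisation are integrable by quadratures if and only if $\Gamma^\circ$ is solvable. A given nonzero element of an abstract Lie algebra is integrable by quadratures in every realisation if and only if the whole algebra is solvable.}\\
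The first sentence follows from Propositions \ref{p-low} and \ref{p-gen}, and the second from (\ref{univ}) and Proposition \ref{p-conv}.

Formula (\ref{main}) can fail for exceptional elements, as the fields $H$ and $F$ of the Darboux--Halphen system show. For such elements we obtain the exact number of Liouvillian first integrals on the closures of trajectories, and in general only a lower bound on $\mathbb C^n$. We have not determined the least possible value of $\ell(X)$ for non-algebraic Lie algebras, and we have not considered transitive algebras with nontrivial isotropy.

\end{document}
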